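# Partial Waves for Multipositivity at Any Multiplicity, with Bounds on Pion Amplitudes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the four-dimensional kinematics in which a single planar invariant can be varied. This yields complex-forward charts and closed-form partial waves for any number of legs with any masses and helicities. For large-$N_c$ pions we then bound Wilson coefficients of every multiplicity from both sides, using only four-point data and the mass gap. Resolving the spins in the five-pion amplitude bounds all of its couplings through $O(p^{12})$ and strengthens the known bound on the Wess–Zumino–Witten term. That bound is saturated by a free quark loop but never by narrow resonances, and we give an explicit lower bound on the deficit.

**Introduction.—** Unitarity and causality restrict the Wilson coefficients of an effective field theory [1]. In two-to-two scattering the strongest restrictions combine partial waves with crossing symmetry [2], as has been shown in detail for pions in large-$N_c$ QCD [3]. Cheung and Remmen extended positivity to planar amplitudes with more legs [4]. Applied to the chiral Lagrangian, their multipositivity method gives [5]

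$$L_2\ge \frac{N_c}{192\pi^2},\tag{1}$$

where the right-hand side comes from the Wess–Zumino–Witten (WZW) term. Here $L_2$ is the Gasser–Leutwyler coupling, called $L_4$ in Ref. [5].

Jeong [6] stated the kinematic conditions behind such bounds and constructed charts and partial waves for four, five and six massless legs. At generic kinematics, many-body partial waves go back to Jacob and Wick [7] and were developed recently in Refs. [8–10]. In particular, Backus [9] treats half-ladder residues with any number of massive scalar legs and uses them to test string amplitudes. Nonplanar bounds have been found for particular classes of completions [11].

To our knowledge, three things are still missing. The admissible kinematics have not been classified. The known inequalities bound their highest-multiplicity coefficient only from below. And resolving spins has not improved Eq. (1).

We address all three. The kinematics form two families, with charts (3) and (5) and wavefunctions (10). For pions, Eq. (19) is a two-sided bound at every multiplicity. The five-point partial waves (21) lead to Eq. (29), which strengthens Eq. (1).

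**Kinematic Conditions for Multipositivity.—** We write momenta as

$$p=\begin{pmatrix}p^+&q\\ \tilde q&p^-\end{pmatrix},\qquad p^2=\det p .$$

Take $N=n+m$ incoming legs with $n,m\ge2$, and introduce dual points by $p_j=x_j-x_{j-1}$, $x_N=x_0$. The planar invariants are $x_{ij}^2=(x_i-x_j)^2$, and the dispersive variable is $s=x_{0n}^2$. The points other than $x_0$ and $x_n$ will be called spectators.

A cluster is an ordered set $C=(p_1,\dots,p_n)$. Two clusters with equal total momentum are joined as $(C|C')=(p_1,\dots,p_n,-\bar p'_m,\dots,-\bar p'_1)$, with $\bar p(s)=p(s^*)^\dagger$. The conditions of Ref. [6] are:

⟨1⟩ The total momentum of each cluster is Hermitian for real $s$ in the region of the heavy poles.

⟨2⟩ In each $(C|C')$, all other planar invariants are independent of $s$.

Under these conditions the only poles in $s$ are

$$A(C|C')\simeq\sum_k\frac{\psi_k(C')^*\,\psi_k(C)}{m_k^2-s},\tag{2}$$

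where $\psi_k(C)$ is the amplitude for $C$ to produce the state $k$. The residues therefore form Gram matrices.

Condition ⟨2⟩ leaves only two possibilities, for any multiplicity and masses:

**(N)** The spectators span a null hyperplane that contains exactly one of $x_0$ and $x_n$.

**(P)** The spectators lie in a two-dimensional plane.

To prove this, put the origin at $x_1$ and let $W$ be the span of the spectators. Suppose $\dim W\ge3$. Then there is a linear relation $\sum_ic_ix_i=0$ with $(c_0,c_n)\neq0$. Among the products $x_i\cdot x_j$ only $x_0\cdot x_n$ depends on $s$, with derivative $-1/2$. Every linear relation therefore obeys

$$0=\Big(\sum_ic_ix_i\Big)\cdot\Big(\sum_jc_j\frac{dx_j}{ds}\Big)=-\frac12c_0c_n .$$

So one of $x_0,x_n$ lies in $W$. They cannot both do so, since adding the two relations would give $c_0c_n\ne0$. Hence $\dim W=3$. If $W$ were nondegenerate, $x_0\cdot x_n$ would be determined by the constant products of $x_0$ and $x_n$ with the spectators. Thus $W$ is null, which is case (N).

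**Momentum Parametrizations.—** We now give charts for both cases, in terms of the partial sums $P_j=x_j-x_0$ and $s_j=P_j^2$.

*Null charts.—* In case (N), exchange $x_0$ and $x_n$ if necessary and choose a frame in which the hyperplane is $P^+=1$. The general solution is

$$P_j=\begin{pmatrix}1&Q_j\\ \tilde Q_j&s_j+Q_j\tilde Q_j\end{pmatrix},\qquad 1\le j\le N-1,\tag{3}$$

with $s_1=m_1^2$, $s_n=s$ and $s_{N-1}=m_N^2$. The remaining invariants are

$$x_{ij}^2=-(Q_i-Q_j)(\tilde Q_i-\tilde Q_j).\tag{4}$$

The legs $2,\dots,N-1$ have $p^+=0$, as in the Drell–Yan–West frame [12]. Their on-shell conditions are $q_j\tilde q_j=-m_j^2$.

A null rotation sets $Q_n=\tilde Q_n=0$, so that $P_n=\mathrm{diag}(1,s)$. Conjugation sends $(Q,\tilde Q)$ to $(\tilde Q^*,Q^*)$ and preserves the form (3). Both conditions thus hold for every pair of clusters. The chart has $2N-6$ independent invariants.

A massless leg has either $\tilde q_j=0$ or $q_j=0$, and we give it the sign $+$ or $-$ accordingly. Up to a boost, the five- and six-point charts of Ref. [6] are the patterns $(+,-,+)$ and $(-,+,-,+)$. The five-point chart of Ref. [5] is the pattern $(-,-,+)$ with $x_0$ and $x_n$ exchanged.

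Massive legs force a nonzero momentum transfer. In $(C|C)$ the invariants $t_j=(x_j-\bar x_j)^2=|Q_j-\tilde Q_j^*|^2$ obey $\sqrt{t_{j-1}}+\sqrt{t_j}\ge|q_j|+m_j^2/|q_j|\ge2m_j$.

*Plane charts.—* In case (P) we take the plane to be transverse and set

$$P_{j<n}=\begin{pmatrix}1&Q_j\\ \tilde Q_j&\alpha\end{pmatrix},\qquad P_n=\begin{pmatrix}1+\beta/z&\Delta\\ \Delta&\alpha+z\end{pmatrix},\tag{5}$$

with real $\alpha,\beta,\Delta$ shared by all clusters. Equation (4) still holds between spectators, and

$$\begin{gathered}x_{0j}^2=\alpha-Q_j\tilde Q_j,\qquad x_{jn}^2=\beta-(Q_j-\Delta)(\tilde Q_j-\Delta),\\ s=z+\alpha+\beta-\Delta^2+\alpha\beta/z .\end{gathered}\tag{6}$$

Only $s$ depends on $z$, and $z$ is real when $s$ is real and large compared with the other parameters. Both conditions again hold.

The two roots $z$ and $\alpha\beta/z$ describe configurations related by the reflection $p^+\leftrightarrow p^-$ and a complex boost. For scalar legs, consider the half-sum of the two amplitudes, and their half-difference divided by $z-\alpha\beta/z$. Both are meromorphic in $s$. The residue of the half-sum is an average of two Gram matrices, and it bounds the residue of the half-difference by Cauchy–Schwarz. This avoids the square-root obstruction noted in Ref. [5].

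At five points, case (P) is no restriction, because three spectators always lie in a plane. A generic configuration has the form (5) with complex $\alpha,\beta,\Delta$, and a polynomial that vanishes for all real values vanishes for complex ones. All five invariants are therefore independent on this chart. On a massless null chart two of the three middle legs share a sign, so one $s_{ij}$ vanishes. An operator proportional to $\prod_{i<j}s_{ij}$ is thus invisible on the earlier charts and visible on Eq. (5).

**One-to-Many Wavefunctions.—** We build the wavefunction by adding one leg at a time. The construction is the same on both charts.

*Collinear frames.—* Write $P_j=\mu_jB_j\tilde B_j$, with $\mu_j=\sqrt{s_j}$ and

$$B_j=\frac{1}{\sqrt{\mu_jP_j^+}}\begin{pmatrix}P_j^+&0\\ \tilde Q_j&\mu_j\end{pmatrix},\qquad \tilde B_j=\frac{1}{\sqrt{\mu_jP_j^+}}\begin{pmatrix}P_j^+&Q_j\\ 0&\mu_j\end{pmatrix}.\tag{7}$$

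In the rest frames of $P_j$ and $P_{j-1}$, leg $j$ has momenta $\hat p=B_j^{-1}p_j\tilde B_j^{-1}$ and $\hat p'=B_{j-1}^{-1}p_j\tilde B_{j-1}^{-1}$. These matrices have the eigenvalues

$$e_j=\frac{s_j-s_{j-1}+m_j^2+\sqrt{\lambda_j}}{2\mu_j},\qquad e'_j=\frac{s_j-s_{j-1}-m_j^2+\sqrt{\lambda_j}}{2\mu_{j-1}},\tag{8}$$

respectively. Here $\lambda_j=\lambda(s_j,s_{j-1},m_j^2)\ne0$ is the Källén function, with $\sqrt{\lambda_j}=s_j-s_{j-1}$ for a massless leg. Direct multiplication gives $\hat p=R_j\,\mathrm{diag}(m_j^2/e_j,e_j)R_j^{-1}$, where

$$R_j=\frac{1}{\sqrt{1+\xi\tilde\xi}}\begin{pmatrix}1&\xi\\ -\tilde\xi&1\end{pmatrix},\qquad(\xi,\tilde\xi)=\frac{(\hat p_{12},\hat p_{21})}{e_j-\hat p_{11}} .\tag{9}$$

The same formula with $\hat p'$ and $e_j'$ defines $R_j'$.

We now have two frames in which $P_{j-1}$ and $p_j$ are both diagonal. They are related by $p\to Kp\tilde K$, with

$$K=(B_jR_j)^{-1}B_{j-1}R'_j,\qquad\tilde K=R_j'^{-1}\tilde B_{j-1}\tilde B_j^{-1}R_j .$$

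This map conjugates $p_jP_{j-1}^{-1}$ by $K$. In both frames that matrix has the same distinct diagonal entries in the same order, because $e_j/(\mu_j-e_j)=e_j'/\mu_{j-1}$. So $K$ is diagonal, and then so is $\tilde K$. The triangular form (7) gives $K_{11}=\tilde K_{11}$. Hence $K=\tilde K$, and the frames differ by a pure boost along the axis.

*One-to-$n$ wavefunction.—* Define the helicity $h_j$ in this collinear frame, and let $D^J$ be the spin-$J$ representation. Passing to the collinear frame acts on the subsystem $P_{j-1}$ by $D^{J_{j-1}}(R_j'^{-1})$. The boost $K$ preserves its axial spin $\kappa_{j-1}$. The pair then has axial spin $\kappa_{j-1}-h_j$, and its projection onto spin $J_j$ is proportional to the corresponding column of $D^{J_j}(R_j)$. Iterating from $\kappa_1=h_1$ gives

$$\Psi^{J\nu}_\tau(C)=D^J_{\nu,\,\kappa_{n-1}-h_n}(R_n)\prod_{j=2}^{n-1}D^{J_j}_{\kappa_j,\,\kappa_{j-1}-h_j}\big(R_{j+1}'^{-1}R_j\big),\tag{10}$$

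with $\tau=(J_2,\kappa_2,\dots,J_{n-1},\kappa_{n-1})$.

*Partial waves for multipositivity.—* For real momenta, Eq. (10) is the complete sequential helicity basis of Ref. [7]. Polynomial amplitudes have finite expansions in it, which continue to the complex charts. The expansion reads

$$A(C|C')=\sum_{J,\nu,\tau,\tau'}H^J_{\tau|\tau'}\,\Psi^{J\nu}_\tau(C)\,\Psi^{J\nu}_{\tau'}(C')^* .\tag{11}$$

The coefficients depend only on the subsystem masses, and their residues in $s$ are sums of products $g_{k,\tau}g^*_{k,\tau'}$.

On a null chart, $(\xi,\tilde\xi)=(q_j,\tilde q_j)/e_j$. For massless legs all the rotations are then unipotent, and $n=2,3$ reproduce the wavefunctions of Ref. [6]. For two massless scalars with $Q_1=a$ and $\tilde Q_1=0$, we have $\psi=\sum_{h\ge0}a^hf_h$. The vector $f_h$ has helicity $h$, and its component on a multiplet of spin $J$ and mass $m_k$ obeys

$$|f_{h,k}|^2=g_k^2\,\frac{(J+h)!}{(J-h)!\,h!^2\,m_k^{2h}} .\tag{12}$$

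**Bounds on Pion Amplitudes.—** We make the following assumptions about the ordered amplitudes of large-$N_c$ QCD.

1. They are tree-level, cyclic and parity invariant. They factorize on the massless pion and on a discrete spectrum of mesons with $m_k\ge M$.
2. They have Adler zeros, and there is no three-pion vertex.
3. On null charts, $A/s\to0$ at large $s$, uniformly for small values of the other parameters, so one subtraction suffices.

These are the hypotheses of Ref. [5], with the last one imposed at every multiplicity. The five-pion results below need it only for $N\le6$.

Let $\hat m^2$ be the mass operator on the exchanged states and $G_s=(\hat m^2-s)^{-1}$. For small negative $s,s'$, the dispersion relation is

$$\frac{A(s)-A(s')}{s-s'}=\langle G_{s'}\psi(C')\,|\,G_s\psi(C)\rangle .\tag{13}$$

States of nonzero helicity exclude the pion, so on them $G\equiv G_0$ obeys $0\le G\le M^{-2}$. Write $A_4=\sum c_{ij}s^it^j$, with $c_{ij}=c_{ji}$ and $\gamma\equiv c_{10}=1/(2F_\pi^2)$. For $h\ge1$,

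$$c_{l+1,h}=\langle v_h|G^lv_h\rangle,\qquad v_h\equiv Gf_h .\tag{14}$$

It follows that $c_{ij}\le c_{11}M^{-2(i+j-2)}$ for $i,j\ge1$.

*Adding a collinear pion.—* Consider clusters with alternating signs and generic small transverse momenta. Let $\mathcal K$ be the closed span of their vectors $G_\sigma\psi(C)$. Define $C_\sigma^+$ by setting $s_n=\sigma$, appending one pion, and sending its transverse momentum to zero. We claim that

$$\psi(C^+_\sigma)=i\sqrt\gamma\,(\hat m^2-\sigma)\,XG_\sigma\psi(C),\qquad X=X^\dagger,\quad X^2=1,\tag{15}$$

for a single helicity-preserving operator $X$ on $\mathcal K$. This is a planar form of the Adler–Weisberger sum rule, and $X$ plays the role of Weinberg's axial coupling matrix [13]. Beane used that algebra to study low-energy constants [14]. We derive Eq. (15) from pion amplitudes alone.

In $(C_\sigma^+|C'^+_{\sigma'})$, call the two added legs $a,b$ and their outer neighbors $l,r$. Give $a$ and $b$ opposite signs before taking the limit. Because the other signs alternate, only three pion poles can become singular:

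$$A=A_{\rm reg}-\frac{A_4(s_{la},s_{ab})\,A_L}{s_{lab}}-\frac{A_4(s_{ab},s_{br})\,A_R}{s_{abr}}-\frac{A_5\,A_C}{s_{labr}} .\tag{16}$$

Here $A_{L,R,C}$ are the amplitudes with the legs of the pole replaced by one pion. On the chart the first two pole terms are independent of $s$. The third vanishes there, since $A_5$ contains a Levi-Civita tensor and its momenta lie in a hyperplane.

Now let $p_a\to0$ with the other momenta generic. The full amplitude vanishes, and so do the first and third pole terms. Hence $A_{\rm reg}\to A_4(0,s_{br})A_R/s_{br}$. On the chart, $p_a=0$ means $s=\sigma$. Sending the transverse momentum of $b$ to zero gives

$$A_{\rm reg}\big|_{s=\sigma}=\gamma\,A(C|C')\big|_{s=\sigma}.$$

The soft limit of $b$ gives the same relation at $s=\sigma'$. Subtracting the two and using Eq. (13) on both sides, we find

$$\langle G_{\sigma'}\psi(C'^+_{\sigma'})|G_\sigma\psi(C_\sigma^+)\rangle=\gamma\,\langle G_{\sigma'}\psi(C')|G_\sigma\psi(C)\rangle .\tag{17}$$

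Equation (15) therefore defines an isometry $X$. It commutes with rotations about the axis. It also maps $\mathcal K$ into itself, because $C^+_\sigma$ is a limit of alternating clusters and the inner products are regular in that limit.

To see that $X$ is Hermitian, insert only one collinear pion, between the invariants $\sigma$ and $\sigma'$. The one singular pole term is independent of both, and the regular part vanishes at $\sigma=\sigma'$ by the Adler zero. Applying Eq. (13) in each of the two channels gives

$$\langle G_{\sigma'}\psi(C')|G_\sigma\psi(C_\sigma^+)\rangle=\frac{A_{\rm reg}}{\sigma'-\sigma}=-\langle G_{\sigma'}\psi(C'^+_{\sigma'})|G_\sigma\psi(C)\rangle .$$

So $X=X^\dagger$, and a Hermitian isometry squares to one.

*Bounds at every multiplicity.—* Give legs $2$ and $N-1$ the signs $+$ and $-$, and send the transverse momenta of legs $3,\dots,N-2$ to zero. This is the shock-wave kinematics of Ref. [4], with variables $s_2,\dots,s_{N-2}$ and $t=s_{N1}$. Let $a_N$ be the coefficient of $t^h\prod_js_j^{k_j}$, with $h\ge1$ and all $k_j\ge1$.

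This coefficient does not depend on how the limit is taken. Any such dependence comes from a pion pole in some $x_{ij}^2$, whose residue is independent of the $s_k$ with $i<k<j$.

The $\sigma^k$ term of Eq. (15) shows that each added leg multiplies $G\psi$ by $YG^{k-1}$, where $Y=i\sqrt\gamma\,[X,G]$. Hence

$$a_N=\langle v_h|\,G^{k_{N-2}-1}\,Y\cdots Y\,G^{k_3-1}\,Y\,G^{k_2-1}v_h\rangle ,\tag{18}$$

with $N-4$ factors of $Y$. The commutator is unchanged if $G$ is replaced by $G-1/(2M^2)$, whose norm is at most $1/(2M^2)$. Therefore $\|Y\|\le\sqrt\gamma/M^2$, and

$$\boxed{\;|a_N|\le\frac{c_{1h}}{(\sqrt2F_\pi)^{N-4}\,M^{2(\sum_jk_j-1)}}\qquad\text{for all }N\ge4 .\;}\tag{19}$$

When all $k_j=1$, the $a_N$ are the moments of the Hermitian operator $Y$. Their Hankel positivity is the bound of Ref. [4]. Equation (19) adds that the underlying measure has bounded support.

*Five-point partial waves.—* By parity,

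$$A_5=i\sqrt\gamma\;\mathcal E\;\Phi(s_{12},s_{23},s_{34},s_{45},s_{51}),\tag{20}$$

where $\mathcal E$ is the determinant of $p_1,\dots,p_4$ in the components $(p^+,p^-,q,\tilde q)$. The function $\Phi$ is cyclic. We orient the axes so that $\phi_0\equiv\Phi(0)\ge0$. In the normalization of Ref. [5], $\phi_0=N_c/(24\pi^2F_\pi^4)$ and $c_{11}=8L_2/F_\pi^4$.

Use the chart $(+,-,-)$, on which $s_{34}=0$, and write $(s_{12},s_{23},s_{45},s_{51})=(s,u,y,t)$. Then $\mathcal E=(y-s)t+su$ is linear in $s$, so $\Phi$ obeys an unsubtracted dispersion relation.

At $u=0$ the three-pion cluster is a two-pion cluster with a collinear pion added. By Eq. (15), a multiplet $k$ contributes $\sum_ht^{h-1}(XG_yf_h)_k^*\,f_{h,k}$ to the coefficient of $1/(m_k^2-s)$ in $\Phi$.

Its spin fixes the continuation to $u\ne0$. In the rest frame of the pole, let $\mathbf n$ and $\hat{\mathbf z}$ be the directions of $p_2$ and $p_3$. Since $s_{34}=0$, the direction of $p_5$ is $-\hat{\mathbf z}+\boldsymbol\eta$, with $\boldsymbol\eta$ transverse and null. One finds

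$$\mathbf n\cdot\hat{\mathbf z}=1+\frac{2u}{s-y},\qquad\mathbf n\cdot\boldsymbol\eta=-\frac2s\Big(t-\frac{us}{s-y}\Big)\propto\mathcal E .$$

The three-pion block is built from $\hat{\mathbf z}$ and $\boldsymbol\eta$ alone, as $\hat{\mathbf z}\times\boldsymbol\eta=\pm i\boldsymbol\eta$. A spin-$J$ residue of $A_5$ is therefore a combination of the harmonics $(\mathbf n\cdot\boldsymbol\eta)^h\,\mathsf P_J^{(h)}(\mathbf n\cdot\hat{\mathbf z})$, where $\mathsf P_J^{(h)}$ is the $h$th derivative of the Legendre polynomial. Matching at $u=0$ gives

$$\Phi(s,u,0,y,t)=\sum_{h\ge1}\big\langle XG_yf_h\,\big|\,G_s\,(t-u\,\hat m^2G_y)^{h-1}\,\Pi_h(uG_y)\,f_h\big\rangle ,\tag{21}$$

where $\Pi_h(\zeta)=\mathsf P_J^{(h)}(1+2\zeta)/\mathsf P_J^{(h)}(1)$ on spin $J$. The free three-pion couplings of Ref. [6] have been traded for one operator of unit norm.

Each Taylor coefficient of Eq. (21) is a finite sum of terms $\langle XG^lv_h|\chi\rangle$. Here $\chi$ is a polynomial in $G$ and $\mathcal J^2G$ acting on $v_h$, with $\mathcal J^2=J(J+1)$. By Eqs. (12) and (14), $\|\chi\|^2$ is a finite combination of the $c_{ij}$. Using cyclicity, every monomial of $\Phi$ that omits at least one variable thus has its coefficient bounded by four-point data. This covers all five-pion couplings through $O(p^{12})$.

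For example, let $\phi_1$ and $\phi_2$ be the coefficients of $s_{12}$ and $s_{12}s_{45}$, and set $v=v_1$, $w=Gv$. Then

$$\phi_0=\langle Xv|v\rangle,\qquad\phi_1=\langle Xv|w\rangle=\langle Xv_2|v_2\rangle,\qquad\phi_2=\langle Xw|w\rangle .\tag{22}$$

The first relation gives $\phi_0\le c_{11}$, which is Eq. (1). With the projector $\Theta=(1-X)/2$, the others give

$$|\phi_1|\le c_{21},\qquad(c_{21}-\phi_1)^2\le(c_{11}-\phi_0)(c_{31}-\phi_2).\tag{23}$$

*WZW bound.—* Two cyclic relations now take us beyond Cauchy–Schwarz. The first is $\Phi(u,0,0,u,s)=\Phi(s,u,0,0,u)$. On the right-hand side only $h=1$ survives, so

$$\sum_{h\ge1}s^{h-1}\langle XG_uf_h|G_uf_h\rangle=\langle Xv|G_s\Pi_1(uG)f_1\rangle .\tag{24}$$

The same equation holds with $X$ replaced by $1$. Indeed, its two sides then equal $\partial_u[A_4(u,s)-A_4(u,0)]/s$ and $\partial_u[A_4(s,u)-A_4(0,u)]/s$, which agree by crossing. Subtracting the two versions gives

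$$\sum_{h\ge1}s^{h-1}\|\Theta G_uf_h\|^2=\langle\Theta v|G_s\Pi_1(uG)f_1\rangle .\tag{25}$$

The second relation is $\Phi(0,u,0,y,0)=\Phi(y,0,0,u,0)$. We use

$$\Pi_1(\zeta)=1+\tfrac12(\mathcal J^2-2)\zeta+\tfrac1{12}\mathcal L\zeta^2+\dots,\qquad\mathcal L\equiv(\mathcal J^2-2)(\mathcal J^2-6).$$

The term linear in $u$ is then

$$\tfrac12\langle XG_yf_1|(\mathcal J^2-2)G_yv\rangle-\langle XG_yf_2|G_yf_2\rangle=\langle Xw|G_yf_1\rangle .\tag{26}$$

By the $s^1$ term of Eq. (24), the second term here equals $\langle Xv|G\,\Pi_1(yG)v\rangle$. At first order in $y$ the terms containing $Xv$ cancel, leaving the five-point null constraint

$$\langle Xw|(\mathcal J^2-4)\,w\rangle=0 .\tag{27}$$

Define

$$\delta=c_{31}-2c_{22},\qquad\Gamma=104\,c_{51}+96\,c_{42}+3\,c_{33},\qquad\Omega=\big(\tfrac1{12}\mathcal L-2\big)G^2 .$$

The Appendix shows that $\langle w|(4-\mathcal J^2)w\rangle=2\delta$, $\|(\mathcal J^2-4)w\|^2=40c_{31}$ and $\|\Omega v\|^2=\Gamma$.

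Equation (27) thus gives $\delta=\langle\Theta w|(4-\mathcal J^2)w\rangle$, so $\delta^2\le40c_{31}\|\Theta w\|^2$. The $s^0u^2$ term of Eq. (25) gives $\|\Theta w\|^2=\mathrm{Re}\langle\Theta v|\Omega v\rangle\le\sqrt\Gamma\,\|\Theta v\|$. Since $2\|\Theta v\|^2=c_{11}-\phi_0$ and $2\|\Theta w\|^2=c_{31}-\phi_2$, we obtain

$$\frac{\delta^2}{20\,c_{31}}\;\le\;c_{31}-\phi_2\;\le\;\sqrt{2\Gamma\,(c_{11}-\phi_0)} .\tag{28}$$

Eliminating $\phi_2$ leaves a bound that involves only the anomaly and four-point data:

$$\boxed{\;\frac{8}{F_\pi^4}\Big(L_2-\frac{N_c}{192\pi^2}\Big)\;\ge\;\frac{(c_{31}-2c_{22})^4}{800\,c_{31}^2\,(104\,c_{51}+96\,c_{42}+3\,c_{33})} .\;}\tag{29}$$

Equation (1) is strict even when $\delta=0$. Suppose that $c_{11}=\phi_0>0$, so that $\Theta v=0$. Equation (25) then forces $XG_yf_h=G_yf_h$ for all $h\ge1$. With Eq. (12), Eq. (26) becomes

$$\sum_k\frac{|f_{2,k}|^2}{(m_k^2-y)^2}=\sum_k\frac{|f_{1,k}|^2}{m_k^4\,(m_k^2-y)} .\tag{30}$$

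Both sides are meromorphic in $y$. The left side has zero residue at every pole, while the residues on the right all have the same sign. Hence $f_1=0$, contradicting $c_{11}>0$. No discrete spectrum saturates Eq. (1).

**Discussion.—** We have classified the kinematics available to single-channel multipositivity and given charts and partial waves for any multiplicity and masses. For pions, the Adler zero turns the addition of a collinear leg into an isometry. This supplies upper bounds at every multiplicity, and resolving spins turns five-point cyclicity into null constraints that strengthen the anomaly bound.

The explicit correction (29) is numerically small. For single-vector exchange, $c_{l1}=c_{11}/(2M^{2l-2})$ for $l\ge2$ and $c_{22}=c_{42}=c_{33}=0$. The relative correction is then $6\times10^{-6}$, while Eq. (28) lowers the upper bound on $\phi_2$ by $5\%$.

An improvement of Eq. (1) by a constant factor cannot come from any argument that also allows a continuum of states. The Appendix shows that a free quark loop saturates Eq. (1) and its higher-derivative analogues, and that it has $\delta=0$. We have used only the first few null constraints, and a semidefinite program based on Eq. (21) could impose many more. We have not worked out bounds from the plane charts for a specific theory, and nonplanar amplitudes lie outside our analysis.

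**Appendix**

*Spin moments.—* Equations (12) and (14) give

$$\Big\langle v\,\Big|\,G^{l+h-1}\prod_{r=1}^{h-1}\big[\mathcal J^2-r(r+1)\big]\,v\Big\rangle=h!^2\,c_{l+1,h}.$$

Thus $\langle w|(\mathcal J^2-2)w\rangle=4c_{22}$ and $\langle w|\mathcal Lw\rangle=36c_{13}$. Together with $\|w\|^2=c_{31}=c_{13}$ and $(\mathcal J^2-4)^2=\mathcal L+4$, these give the first two quantities used in the text.

For the third, use

$$\mathcal L^2=\mathcal L\,\big[(\mathcal J^2-12)(\mathcal J^2-20)+24(\mathcal J^2-12)+60\big].$$

Then $\|\Omega v\|^2=(100c_{15}+96c_{24}+15c_{33})-12c_{33}+4c_{51}=\Gamma$.

*Quark loop.—* Couple the pions to quarks through the chirally invariant mass term $m\bar\psi\,e^{i\sqrt2\gamma_5\pi/F_\pi}\psi$. The quark loop is known to give $L_2=N_c/(192\pi^2)$ together with the WZW term [15], so $c_{11}=\phi_0$.

The equality extends to all orders. In $A_4$, only the box depends on both $s$ and $t$. Its numerator reduces to a multiple of $st$, plus terms that cancel a propagator and depend on one variable. In $A_5$, only the pentagon can produce a Levi-Civita tensor, and its numerator is independent of the loop momentum. With Feynman parameters $\alpha_i$ integrated over the simplex,

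$$A_4\big|_{\rm mixed}\propto\int\frac{st\;d\alpha}{(m^2-\alpha_0\alpha_2s-\alpha_1\alpha_3t)^2},$$

$$\Phi(s,0,0,y,t)\propto\int\frac{d\alpha}{(m^2-\alpha_0\alpha_2s-\alpha_0\alpha_3y-\alpha_1\alpha_4t)^3}.$$

Expanding the first integral gives

$$\frac{c_{i+1,j+1}}{c_{11}}=\frac{6\,(i+j+1)!\;i!\;j!}{(2i+2j+3)!\;m^{2(i+j)}},$$

so $c_{31}=2c_{22}$. Expanding the second shows that the coefficient of $s^iy^lt^j$ in $\Phi$ is $c_{i+l+1,j+1}$. This is Eq. (21) at $u=0$ with $X=1$. The loop has a cut in place of poles, so it does not conflict with the argument following Eq. (30).

**References**

[1] A. Adams, N. Arkani-Hamed, S. Dubovsky, A. Nicolis and R. Rattazzi, JHEP **10** (2006) 014.

[2] A. J. Tolley, Z.-Y. Wang and S.-Y. Zhou, JHEP **05** (2021) 255; S. Caron-Huot and V. Van Duong, JHEP **05** (2021) 280; N. Arkani-Hamed, T.-C. Huang and Y.-t. Huang, JHEP **05** (2021) 259.

[3] J. Albert and L. Rastelli, JHEP **08** (2022) 151; C. Fernandez, A. Pomarol, F. Riva and F. Sciotti, JHEP **06** (2023) 094.

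[4] C. Cheung and G. N. Remmen, Phys. Rev. D **112** (2025) 016017, arXiv:2505.05553.

[5] C. Cheung, J. Jeong, P. Ko, A. Pomarol, G. N. Remmen and F. Sciotti, arXiv:2605.21582.

[6] J. Jeong, "Partial Waves for Multipositivity," arXiv:2608.02719.

[7] M. Jacob and G. C. Wick, Annals Phys. **7** (1959) 404; G. C. Wick, Annals Phys. **18** (1962) 65.

[8] A. P. Saha and A. Sinha, arXiv:2601.15088.

[9] J. V. Backus, arXiv:2609.28617.

[10] N. Craig, B. Henning and M. Stadlbauer, arXiv:2610.36052.

[11] S. Kremminger and A. J. Tolley, arXiv:2609.17861 and arXiv:2612.27400.

[12] S. D. Drell and T.-M. Yan, Phys. Rev. Lett. **24** (1970) 181; G. B. West, Phys. Rev. Lett. **24** (1970) 1206.

[13] S. L. Adler, Phys. Rev. Lett. **14** (1965) 1051; W. I. Weisberger, Phys. Rev. Lett. **14** (1965) 1047; S. Weinberg, Phys. Rev. **177** (1969) 2604.

[14] S. R. Beane, arXiv:hep-ph/9910525.

[15] D. I. Diakonov and M. I. Eides, JETP Lett. **38** (1983) 433; D. Espriu, E. de Rafael and J. Taron, Nucl. Phys. B **345** (1990) 22.
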